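\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Counting difference ascent sequences]
{Difference ascent sequences,\\ their generating function and their growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou, Claesson, Dukes and Kitaev encoded $(\mathbf{2+2})$-free
posets and a class of pattern avoiding permutations by ascent sequences, and
counted them. Their bijections have since been extended to $d$-ascent
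sequences, for every $d\ge0$. We extend the enumeration. We first give an
expansion of the generating function which, for $d=0$, agrees with theirs term
by term. For $d=1$ we find a closed form involving the iterates of the logistic
map.

We then prove that, for every $d\ge1$, the number of $d$-ascent sequences of
length $n$ is asymptotic to
$$
\kappa_d\,n!\,(6/\pi^2)^n\,\nu^{\frac d2\log\nu+\alpha_d-\frac12}\,(\log n)^{-3/2},
\qquad \nu=6n/\pi^2,
$$
where $\alpha_d$ and $\kappa_d$ are given by explicit limits. As consequences,
the number of $d$-ascents is asymptotically normal, and none of these
generating functions is D-finite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper enumerates an infinite family of classes of integer sequences. The
first member of the family is the class of \emph{ascent sequences} of
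Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk}. These are in
bijection with unlabeled $(\mathbf{2+2})$-free posets, with the permutations
avoiding a certain bivincular pattern, and with Stoimenow's chord diagrams.
By~\cite[Theorem~13]{bcdk}, the four classes have generating function
\begin{equation}\label{eq:bcdk}
\sum_{n\ge0}\ \prod_{i=1}^n\bigl(1-(1-t)^i\bigr).
\end{equation}
Zagier~\cite{zagier} had obtained this series for chord diagrams, and had shown
that its $n$th coefficient is asymptotic to
\begin{equation}\label{eq:zagier}
\frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\;n!\,\mu^n\sqrt n,
\qquad\text{where } \mu=\frac6{\pi^2}.
\end{equation}

The other members are obtained by relaxing the notion of ascent from
$x_{i+1}>x_i$ to $x_{i+1}>x_i-d$. For $d=1$ one gets the \emph{weak ascent
sequences} of B\'enyi, Claesson and Dukes~\cite{bcd}, and in general the
\emph{$d$-ascent sequences} of Dukes and Sagan~\cite{ds}. The bijective part
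of~\cite{bcdk} now has a counterpart for every $d$. These sequences encode
classes of matrices and matchings~\cite{ds}, as well as classes of permutations
and of $(\mathbf{2+2})$-free posets~\cite{zz}. Modified and self modified
sequences have been generalized too~\cite{ccs1,ccs2}.

Much less is known about the enumerative part. For $d=0$, the
series~\eqref{eq:bcdk} has been refined in many ways (see for
instance~\cite{fu,jelinek}). Hwang and Jin~\cite{hj}
extended~\eqref{eq:zagier} to a large family of similar sums of products, and
with Schlosser~\cite{hjs} they proved a central limit theorem for the number of
ascents. For $d=1$ there is a functional equation, found by Auli and
Elizalde~\cite{ae} for an equinumerous class, and a formula for the number of
sequences with a given length and number of weak ascents~\cite{bcd}. To our
knowledge, no analogue of~\eqref{eq:zagier} was known for any $d\ge1$.

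In Section~\ref{sec:gf} we give an expansion of the generating function that
holds for all $d$ and specializes to~\eqref{eq:bcdk}. For $d=1$ we obtain a sum
of residues of explicit products.

The next three sections prove our main result, Theorem~\ref{thm:main}. It says
that for $d\ge1$ the number $a_n$ of $d$-ascent sequences of length $n$
satisfies
$$
a_n\sim\kappa_d\,n!\,\mu^n\,(\mu n)^{\frac d2\log(\mu n)+\alpha_d-\frac12}\,(\log n)^{-3/2}.
$$
The constant $6/\pi^2$ is therefore common to all values of $d$, but the factor
$\sqrt n$ of~\eqref{eq:zagier} is replaced by one that grows faster than any
power of $n$. In Section~\ref{sec:drops} we count the sequences in which all but
a fixed number of positions are $d$-ascents. These describe the beginning of a
typical long sequence, and account for $\alpha_d$ and for the power of
$\log n$. In Section~\ref{sec:harm} we construct a positive function that is
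almost harmonic on the generating tree, and which controls the rest of the
sequence. The two are combined in Section~\ref{sec:main}. We close with some
questions in Section~\ref{sec:open}.

The proofs in~\cite{zagier,hj,hjs} rest on identities for $q$-series, which we
do not have when $d\ge1$. We start instead from the generating tree and the
kernel, as in~\cite{bcdk}. The other tools are classical: singularity analysis
and saddle points~\cite{fs}, the weighting of paths by a harmonic function
(Doob's transform), and the Fatou coordinate of a parabolic fixed
point~\cite{milnor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Difference ascent sequences and their generating function}\label{sec:gf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an integer $d\ge0$. In a sequence $(x_1,\dots,x_n)$ of nonnegative
integers, a position $i<n$ is a \emph{$d$-ascent} if $x_{i+1}>x_i-d$, and a
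\emph{drop} otherwise. The \emph{rank} of a nonempty sequence is one plus its
number of $d$-ascents, and the empty sequence has rank $0$. A \emph{$d$-ascent
sequence} is one in which each entry is at most the rank of the sequence that
precedes it. If it has rank $k$ and $j$ drops, then its length is $k+j$ and its
entries are smaller than $k$.

Let $F_k(t)$ count $d$-ascent sequences of rank $k$ by length, and set
$$
F(u)=\sum_{k\ge0}F_k(t)u^k,\qquad P_d(t)=F(1)=\sum_{n\ge0}a_nt^n .
$$
Define $D_k(z)$ by
$$
D_k=1\quad(k\le0),\qquad D_k=D_{k-1}+zD_{k-d}\quad(k\ge1).
$$
For $k\ge0$ this is $(1-z)^{-k}$ if $d=0$, and $(1+z)^k$ if $d=1$. Consider the
two $\QQ[[t]]$-linear operators on $u\QQ[u][[t]]$ given by
$$
U(u^k)=u^kD_k\bigl(t(1-u)\bigr),\qquad
\partial(u^{k+1})=u^k\quad(k\ge1),\qquad \partial(u)=0 .
$$
As $U$ is the identity modulo $t$, it is invertible.

\begin{theorem}\label{thm:gf}
For every $d\ge0$, the series $R_n(u)=(U^{-1}\partial)^nU^{-1}(u)$ is divisible
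by $t^n$, and
$$
uF(u)=\sum_{n\ge0}R_n(u),\qquad P_d(t)=\sum_{n\ge0}R_n(1).
$$
If $d=0$, then $R_n(1)=\prod_{i=1}^n(1-(1-t)^i)$. If $d=1$, we also have
$$
P_1(t)=\sum_{n\ge0}\ [u^{-1}]\prod_{i=0}^n\frac{1+t-2tu_i}{(1-tu_i)\,u_{i+1}},
\qquad\text{where } u_0=u,\quad u_{i+1}=u_i(1+t-tu_i).
$$
\end{theorem}

\subsection{The functional equation}

Give the \emph{label} $(k,x)$ to a $d$-ascent sequence of rank $k$ with last
entry $x$, and let $m=\max(x-d+1,0)$. If $f$ is a function of the label, its sum
over all ways of appending one entry is
$$
(Tf)(k,x)=\sum_{x'=0}^{m-1}f(k,x')+\sum_{x'=m}^{k}f(k+1,x').
$$

\begin{lemma}\label{lem:eq}
Let $z=t(1-u)$ and $\zeta_u(k,x)=u^kD_{x-d+1}(z)$. Then
\begin{equation}\label{eq:mode}
(tT\zeta_u-\zeta_u)(k,x)=\frac{u^{k+1}D_{k+1}(z)-u^k}{1-u}.
\end{equation}
Moreover,
\begin{equation}\label{eq:func}
F(u)=1-u+\sum_{k\ge0}F_k(t)\,u^{k+1}D_{k+1}(z).
\end{equation}
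\end{lemma}

\begin{proof}
For $0\le a\le b$, the recurrence gives
$z\sum_{x'=a}^{b-1}D_{x'-d+1}=D_b-D_a$. Hence
$$
(1-u)\,t\,T\zeta_u(k,x)=u^k(D_m-1)+u^{k+1}(D_{k+1}-D_m).
$$
Since $\zeta_u(k,x)=u^kD_m$, this is~\eqref{eq:mode}. Now sum~\eqref{eq:mode}
over all nonempty $d$-ascent sequences, with weight $t^n$ for those of
length~$n$. The left-hand side telescopes to
$-t\zeta_u(1,0)=-u(D_1-1)/(1-u)$, and~\eqref{eq:func} follows.
\end{proof}

\subsection{Solving the equation}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
With $H=uF$, equation~\eqref{eq:func} reads $UH=u+\partial H$. Thus, for all
$N$,
$$
H=R_0+\dots+R_{N-1}+(U^{-1}\partial)^NH .
$$
Say that a series has order at least $p$ if each of its monomials $t^au^b$
satisfies $a-b\ge p$. Both $u$ and $H$ have order at least $-1$. The operators
$U$ and $U^{-1}=\sum_i(1-U)^i$ do not lower the order, while $\partial$ raises
it. So $R_N$ and the remainder have order at least $N-1$. Being multiples of
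$u$, they are divisible by $t^N$. This proves the first statement.

Let $d=0$ and $q=1-t$. Then $U$ substitutes $u/(q+tu)$ for $u$. The series
$\xi_n=q^nu/(1-(1-q^n)u)$ satisfy $U\xi_{n+1}=\xi_n$ and
$\partial\xi_n=(1-q^n)\xi_n$. Hence $R_n=(1-q)\cdots(1-q^n)\,\xi_{n+1}$, and we
set $u=1$.

Let $d=1$. Then $U$ substitutes $u_1$ for $u$, and $\xi_n=U^{-n}(u)$ is the
compositional inverse of $u_n$. Equation~\eqref{eq:func} becomes
$H(u)=\xi_1-1+H(\xi_1)/\xi_1$. Iterating in the ring $\QQ[u,u^{-1}][[t]]$, we
get
$$
H(u)=\sum_{n<N}W_n+\frac{H(\xi_N)}{\xi_1\cdots\xi_N},
\qquad W_n=\frac{\xi_{n+1}-1}{\xi_1\cdots\xi_n}.
$$
Keep only the positive powers of $u$, and then set $u=1$. The left-hand side
gives $P_1(t)$. The remainder has order at least $N-1$, so it gives $O(t^N)$.
As $W_n$ vanishes at $u=1$, it gives
$$
-\sum_{b\le0}[u^b]W_n=[u^{-1}]\frac{W_n}{u(u-1)}
=[u^{-1}]\frac{(1-u)\,u_{n+1}'}{(1-u_{n+1})\,u_1\cdots u_{n+1}},
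$$
where we have substituted $u_{n+1}$ for $u$ in the residue. We conclude using
$u_{i+1}'=(1+t-2tu_i)u_i'$ and $1-u_{i+1}=(1-tu_i)(1-u_i)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sequences with few drops}\label{sec:drops}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $d\ge1$, and all constants may depend on $d$. Let $N_j(k)$ be the
number of $d$-ascent sequences of rank $k$ with $j$ drops. Let
$C(Y)=1+YC(Y)^{d+1}$ be the Fuss--Catalan series, and let $\psi(Y)=YC(Y)$.
Define positive numbers $\rho_j$ by
\begin{equation}\label{eq:rho}
\rho_0=\frac{d^d}{(d+1)^{d+1}},\qquad \psi(\rho_{j+1})=\rho_j .
\end{equation}
Here $\rho_0$ is the radius of convergence of $\psi$. Since $\psi(Y)>Y$ on
$(0,\rho_0]$, the $\rho_j$ decrease to $0$.

\begin{proposition}\label{prop:drops}
For each $j\ge0$ there is a constant $b_j>0$ such that
$N_j(k)\sim b_jk^{-3/2}\rho_j^{-k}$ as $k\to\infty$. With
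$v=\rho_{j+1}/\rho_j$, these constants satisfy
$$
\frac{b_{j+1}}{b_j}=\frac{(dv-d+1)^{3/2}}{\rho_j\,v^{d+1}\sqrt{(d+1)v-d}}\,.
$$
\end{proposition}

The value of $b_0$ is given in~\eqref{eq:b0}. Sequences with no drop are the
$d$-increasing sequences of Dukes and Sagan~\cite{ds}, who gave an alternating
recursion for their number. For $d=2$ they are in bijection with the rooted
duplication trees counted, exactly and asymptotically, in~\cite{ghjm}.

\subsection{The kernel}

Set $r=(d-1)/d$ and $z_*=r^{d-1}(1-r)$, so that $z_*=1$ if $d=1$. For
$|z|<z_*$, the \emph{kernel} $V^d-V^{d-1}-z$ has exactly one root $V=v(z)$ of
modulus larger than $r$. This is clear for $d=1$, and follows from Rouch\'e's
theorem on $|V|=r$ otherwise. The root is simple, hence analytic in $z$, and
$v(0)=1$.

For $k\ge0$, the recurrence shows that $D_k(z)$ is the sum of the residues of
$V^{k+2d-2}/(V^d-V^{d-1}-z)$. Therefore
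\begin{equation}\label{eq:D}
D_k(z)=c(z)v(z)^k+E_k(z),\qquad c=\frac{v^d}{dv-d+1},\qquad E_k(z)=O(|z|\,r^k),
\end{equation}
locally uniformly in $|z|<z_*$. Indeed, $E_k=0$ if $d=1$, and otherwise $E_k$ is
an integral over $|V|=r$ that vanishes at $z=0$. The function $c$ is analytic
and has no zero. We also record that
\begin{equation}\label{eq:v}
1-\frac1v=\frac z{v^d},\qquad \frac{v'}v=\frac{v^{1-d}}{dv-d+1},\qquad
\log v=z-\bigl(d-\tfrac12\bigr)z^2+O(z^3).
\end{equation}

With $V=1/C(Y)$ we have $Y=V^d(1-V)$ and $\psi(Y)=V^{d-1}(1-V)$. The value
$Y=\rho_0$ corresponds to $V_*=d/(d+1)$, so $y_*=\psi(\rho_0)$ is smaller than
$z_*$. Setting
$$
\varphi(y)=y\,v(-y),
$$
we obtain $\varphi(\psi(Y))=Y$, first near $0$ and then for $|Y|\le\rho_0$. In
particular $\rho_{j+1}=\varphi(\rho_j)$.

\subsection{Two preliminary bounds}

\begin{lemma}\label{lem:crude}
For $k\ge1$ we have $N_j(k)\le\bigl(e(d+1)(j+1)\bigr)^k\,k^j$.
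\end{lemma}

\begin{proof}
Let $n=k+j$. The numbers $x_i+di$ lie in $[1,(d+1)n]$ and increase strictly at
each $d$-ascent. So the sequence is determined by the set of the $n$ pairs
formed by $x_i+di$ and the number of drops before $i$. This gives
$N_j(k)\le\binom{(d+1)(j+1)n}{n}\le(e(d+1)(j+1))^n$. We also have
$N_j(k)\le k^n$, and the lemma is a weighted geometric mean of these two bounds.
\end{proof}

\begin{lemma}\label{lem:div}
The series $\sum_kkN_0(k)\rho_0^k$ diverges.
\end{lemma}

\begin{proof}
Call \emph{path} a finite integer sequence with $p_1=0$ and
$0\le p_{i+1}\le p_i+d$. Setting $p_i=i-1-x_i$ identifies the nonempty
$d$-ascent sequences with no drop with the paths such that $p_i<i$ for all $i$.
Let $\Gamma_m(Y)$ count by length the paths such that $p_i<i+m$ for all $i$.
Prefixing $m$ zeros shows that $[Y^k]\Gamma_m\le N_0(k+m)$. It is thus enough to
find an $m$ for which $\Gamma_m'(Y)$ is unbounded as $Y\uparrow\rho_0$.

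The continuations of a path ending at height $p$ are counted by $C^{p+d+1}$,
because these series solve the system $X_p=1+Y(X_0+\dots+X_{p+d})$. Cutting a
path at its first violation of $p_i<i+m$ gives
$$
\Gamma_m=YC^{d+1}-\sum_{i\ge1}\ \sum_{p\ge i+m}n_m(i,p)\,Y^iC^{p+d+1},
$$
where $n_m(i,p)$ counts certain paths of length $i$ ending at height $p$. Such a
path is determined by the $i-1$ nonnegative integers $d+p_l-p_{l+1}$, whose sum
is $d(i-1)-p$. Hence $n_m(i,p)\le a^p\bigl(a^d(1-a)\bigr)^{1-i}$ for $0<a<1$.

Now regard $\Gamma_m$ as a function of $V=1/C$, and take $a=(1-\eps)V_*$ with
$\eps$ small. Since $V_*$ is a critical point of $Y=V^d(1-V)$, there is a disc
around $V_*$ on which $|Y|\le(1+\eps/4)\,a^d(1-a)$ and $a/|V|\le1-\eps/2$. On
this disc the double sum converges uniformly, and
$\Gamma_m=1/V-1+O((1-\eps/2)^m)$. For large $m$ we thus have $d\Gamma_m/dV\ne0$
at $V_*$, whereas $dY/dV=0$ there.
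\end{proof}

\subsection{Singularity analysis}

We say that a series has a \emph{square root singularity} at $\rho$ if it is
analytic in a $\Delta$-domain at $\rho$, in the sense of~\cite[Chapter~VI]{fs},
and has there an expansion $a-\beta\sqrt{\rho-Y}+O(\rho-Y)$ with $\beta\neq0$.
Its coefficient of $Y^{k+1}$ is then asymptotic to
$\beta(4\pi\rho)^{-1/2}k^{-3/2}\rho^{-k}$. The series $\psi$ has a square root
singularity at $\rho_0$, by~\cite[Theorem~VI.6]{fs} applied to $C-1$.

\begin{proof}[Proof of Proposition~\ref{prop:drops}]
Let $H_j(Y)=\sum_{k\ge0}N_j(k)Y^{k+1}$. By Lemma~\ref{lem:crude}, its radius of
convergence is positive. Put $u=y/t$ in~\eqref{eq:func}, multiply by $t$, and
extract the coefficient of $t^j$. This gives
\begin{equation}\label{eq:Hj}
\sum_{i=0}^j\sum_{k\ge0}N_{j-i}(k)\,y^{k+1}\frac{D_{k+1}^{(i)}(-y)}{i!}=Q_j(y),
\end{equation}
where $Q_0=y$, $Q_1=H_0(y)/y-1$, and $Q_j=H_{j-1}(y)/y$ for $j\ge2$. We prove by
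induction that $H_j$ has a square root singularity at $\rho_j$.

Substitute $y=\psi(Y)$ in~\eqref{eq:Hj}, and use~\eqref{eq:D} and
$\varphi(y)=Y$. Observe that
\begin{equation}\label{eq:gain}
r\,|\psi(Y)|\le r\,C(\rho_0)\,|Y|=(1-d^{-2})|Y|\qquad\text{for }|Y|\le\rho_0 .
\end{equation}
Take a term with $i\ge1$. The part coming from $cv^{k+1}$ is a combination of
$H_{j-i}(Y)$ and its derivatives, with coefficients analytic for $|Y|<\rho_0$.
The part coming from $E_{k+1}$ converges for $|Y|<\rho_{j-i}$,
by~\eqref{eq:gain} and Cauchy's estimates. Therefore
\begin{equation}\label{eq:Hj2}
c(-y)H_j(Y)=Q_j(y)-\sum_{k\ge0}N_j(k)\,y^{k+1}E_{k+1}(-y)+\Xi_j(Y),
\qquad y=\psi(Y),
\end{equation}
where $\Xi_0=0$ and, for $j\ge1$, the function $\Xi_j$ is analytic in
$|Y|<\rho_{j-1}$. If the radius of $H_j$ were smaller than $\rho_j$, then
by~\eqref{eq:gain} the right-hand side would be analytic in a strictly larger
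disc, which is absurd. So this radius is at least $\rho_j$.

For $j=0$ we obtain $H_0(Y)=Q(\psi(Y))$, where
$$
Q(y)=\frac1{c(-y)}\Bigl(y-\sum_{k\ge0}N_0(k)\,y^{k+1}E_{k+1}(-y)\Bigr)
$$
is analytic in a neighbourhood of the disc $|y|\le y_*$. If $Q'(y_*)$ were zero,
then $H_0'$ would be bounded on $[0,\rho_0)$, contrary to Lemma~\ref{lem:div}.
So $H_0$ has a square root singularity at $\rho_0$. Since
$[Y^k]C=\frac1{dk+1}\binom{(d+1)k}k$, Stirling's formula gives
\begin{equation}\label{eq:b0}
b_0=Q'(y_*)\sqrt{\frac{d+1}{2\pi d^3}}\,.
\end{equation}

For $j\ge1$, the last two terms of~\eqref{eq:Hj2} are analytic in a
neighbourhood of the disc $|Y|\le\rho_j$, and so is $\psi$. On this disc
$|\psi(Y)|<\rho_{j-1}$, except at $Y=\rho_j$, where $\psi'>0$. Hence $\psi$ maps
a $\Delta$-domain at $\rho_j$ into that of $H_{j-1}$, and $H_j$ has a square root
singularity with
$$
\beta_j=\frac{\beta_{j-1}}{\rho_{j-1}\,c(-\rho_{j-1})\sqrt{\varphi'(\rho_{j-1})}}\,.
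$$
By~\eqref{eq:v}, $\varphi'=v\,((d+1)v-d)/(dv-d+1)$. The formula for
$b_{j+1}/b_j$ follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An almost harmonic function}\label{sec:harm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $t$ is a small positive real number, and we write
$$
\tau=1/t,\qquad L=\log\tau .
$$
We look for a positive function $g$ of the label such that $tTg$ is very close
to $g$. It will be an integral of the functions $\zeta_u$, against a weight
chosen to make the two terms on the right of~\eqref{eq:mode} cancel.

\subsection{The weight}

To a complex number $w$ we attach
$$
u=e^w,\qquad z=t(1-u),\qquad \wh w=w+\log v(z),\qquad \wh u=e^{\wh w}=u\,v(z).
$$
By~\eqref{eq:v} we have $1-\wh u=(1-u)(v-tv^{1-d})$, and
\begin{equation}\label{eq:chi}
\chi(w):=\frac{1-u}{c(z)(1-\wh u)}\,\frac{d\wh w}{dw}
=\frac{(d+1)v-d-tv^{1-d}}{v^{d+1}-tv}=1+O(|z|^2+t|z|).
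\end{equation}
Define
$$
S(w)=\int_0^w\frac{\xi\,d\xi}{e^\xi-1},\qquad
\Phi_0(w)=-\bigl(\tau-\tfrac12\bigr)S(w)+\frac w2+\frac d2\,w^2 .
$$
Given $\delta>0$, let $\Omega$ be the set of $w$ with $|\Im w|<\pi/2$ such that
$s=e^{-w}$ satisfies $\Re s>t/(2\delta)$ and $|1-s|<e^{26}$. It contains the
rectangle
$$
\Pi=\{\,-25\le\Re w\le\log(\delta\tau),\ |\Im w|\le1\,\}.
$$

\begin{lemma}\label{lem:weight}
Let $\delta$ be small enough. For all small $t$, the map $w\mapsto\wh w$
preserves $\Omega$, and there is an analytic function $\Phi$ on $\Omega$, real
on the real axis, such that
\begin{gather}
\Phi(\wh w)=\Phi(w)+\wh w-\log\chi(w),\label{eq:Phi}\\
\Phi(w)=\Phi_0(w)+O\Bigl(\frac{t\,(1+|\log\Re s|)}{\Re s}\Bigr).\label{eq:Phi0}
\end{gather}
On $\Pi$, the error term is $O((1+|w|)\,t|u|)$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $|z|\le2\delta+t$, and both $z$ and $t$ are $O(t|u|)$. In
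terms of $s$, our map is
\begin{equation}\label{eq:s}
\wh s=s+t(1-s)\,v(z)^{-d}.
\end{equation}
For small $\delta$, the factor $v^{-d}$ is uniformly close to $1$. Hence
$|1-\wh s|\le(1-t/2)|1-s|$. Also $\Re\wh s\ge\Re s+t/4$ if $\Re s\le1/2$, while
$\Re\wh s\ge1/4$ otherwise. So $\Omega$ is preserved, and the orbit
$w=w_0,w_1,\dots$ satisfies
\begin{equation}\label{eq:orbit}
|1-s_i|=O\bigl((1-t/2)^i\bigr),\qquad \Re s_i\ge\min(1/4,\ \Re s+it/4).
\end{equation}

Next we show that $\Phi_0$ nearly solves~\eqref{eq:Phi}. The first three
derivatives of $S$ are $O((1+|w|)/|u|)$. Moreover $-\tau S'(w)=w/z$ and
$dz/dw=z-t$. Write $\Phi_0=-\tau S+S_1$. Up to errors
$O((1+|w|)\,|z|\,t|u|)$, Taylor's formula and~\eqref{eq:v} give
\begin{align*}
-\tau\bigl(S(\wh w)-S(w)\bigr)&=w-\bigl(d-\tfrac12\bigr)wz+\tfrac12\bigl(z-w(z-t)\bigr),\\
S_1(\wh w)-S_1(w)&=-\tfrac12wt+\tfrac12z+d\,wz,\\
\wh w-\log\chi(w)&=w+z .
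\end{align*}
The first two right-hand sides add up to the third. Thus
$$
\Delta(w):=\Phi_0(\wh w)-\Phi_0(w)-\wh w+\log\chi(w)
=O\Bigl((1+|w|)\,\frac{t^2|1-s|}{|s|^2}\Bigr).
$$
By~\eqref{eq:orbit}, we have $|w_i|=O(1+|\log\Re s|)$ and
$\sum_it^2|1-s_i|/|s_i|^2=O(t/\Re s)$, with locally uniform convergence. The
function $\Phi(w)=\Phi_0(w)+\sum_{i\ge0}\Delta(w_i)$ therefore has the required
properties. Finally, $\Re s\ge|s|/2$ on $\Pi$.
\end{proof}

For real $w\ge-25$ we have
\begin{equation}\label{eq:S}
S'(w)\asymp-S''(w)\asymp(1+|w|)e^{-w},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. By
Cauchy's estimates, the first three derivatives of $\Phi+\tau S$ are $O(1+|w|)$
at the points of $\Pi$ at distance at least $1/2$ from its boundary. The series
defining $\Phi$ does not involve $\delta$. So, decreasing $\delta$ if necessary,
we may assume that
$$
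\Phi''>0\quad\text{on}\quad J=[-24,\ \log(\delta\tau)-1].
$$
We now fix $\delta$.

\subsection{The weight for large $u$}

When $u$ is of order $\tau$ we need more than~\eqref{eq:Phi0}. Set
$$
\Lambda=-\bigl(\tau-\tfrac12\bigr)\frac{\pi^2}6+\frac L2+\frac d2L^2,
$$
$$
A_0(y)=\frac1y+d\log y,\qquad
h_0(y)=\frac{1+\log y}y+\frac12\log y+\frac d2\log^2y .
$$

\begin{lemma}\label{lem:inner}
There are analytic functions $A$ and $h$ on the disc
$\Re(1/y)>1/(2\delta)$ such that, locally uniformly as $t\to0$,
$$
\Phi(L+\log y)=\Lambda+L\,A(y)+h(y)+o(1).
$$
As $y\to0$ with $|\arg y|\le1$, we have $A=A_0+O(y)$ and $h=h_0+o(1)$. Moreover,
the limit
\begin{equation}\label{eq:alpha}
\alpha_d=\lim_{j\to\infty}\Bigl(\frac1{\rho_j}-j-d\log j\Bigr)
\end{equation}
exists, and $A(\rho_j)=j+\alpha_d$ whenever $\rho_j<\delta$.
\end{lemma}

\begin{proof}
In the variable $\sigma=1/y$, the map $\varphi$ is
$\sigma\mapsto\sigma+v(-1/\sigma)^{-d}$. On our half-plane it raises real parts
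by at least $1/4$, and its derivative is $1+O(\sigma^{-2})$. Let
$y=y_0,y_1,\dots$ be the orbit of $y$ under $\varphi$. Let
$\chi_0(y)=1+O(y^2)$ be the value of~\eqref{eq:chi} at $t=0$, $z=-y$.
From~\eqref{eq:v},
$$
A_0(\varphi(y))-A_0(y)=1+O(y^2),\qquad
h_0(\varphi(y))-h_0(y)=\log\varphi(y)+O(y^2\log y).
$$
Consequently the sequences
$$
A_i(y)=A_0(y_i)-i,\qquad
h_i(y)=h_0(y_i)-\sum_{l<i}\bigl(\log y_{l+1}-\log\chi_0(y_l)\bigr)
$$
converge to analytic limits $A$ and $h$, with errors $O(1/i)$ and
$O(i^{-1}\log i)$. Summing the same bounds from $i=0$ gives the stated behaviour
as $y\to0$. For $y=\rho_j$ we find that $1/\rho_i+d\log\rho_i-i$ tends to
$A(\rho_j)-j$. This forces $i\rho_i\to1$, and proves the last statement.

Now let $w_i$ be the orbit of $w=L+\log y$, and let $I=\lfloor L^2\rfloor$. In
the variable $\sigma=\tau s$, the map~\eqref{eq:s} is
$\sigma\mapsto\sigma+(1-t\sigma)v(t-1/\sigma)^{-d}$, which differs from the
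previous map by $O(t|\sigma|)$. For $i\le I$, the $i$th points of both orbits are
$O(i+1)$ and have real part at least $1/(2\delta)+i/4$. Their distance $\eta_i$
thus satisfies
$$
\eta_{i+1}\le\bigl(1+O((i+1)^{-2})\bigr)\eta_i+O(t(i+1)),
$$
so $\eta_i=O(tI^2)$. By~\eqref{eq:Phi} and~\eqref{eq:Phi0},
$$
\Phi(w)=\Phi_0(w_I)+O(L/I)-\sum_{i<I}\bigl(w_{i+1}-\log\chi(w_i)\bigr).
$$
Here we replace $w_i$ by $L+\log y_i$, and $\chi(w_i)$ by $\chi_0(y_i)$, and we
use $S(w)=\pi^2/6-(w+1)e^{-w}+O(we^{-2w})$. The total cost is at most $t$ times
a power of $L$. We obtain $\Phi(w)=\Lambda+LA_I(y)+h_I(y)+o(1)$, and the lemma
follows since $L/I\to0$.
\end{proof}

The function $A$ satisfies $A(\varphi(y))=A(y)+1$. It is a Fatou coordinate of
$\varphi$.

\subsection{The saddle point integral}

Let $n$ be large and let $n/20\le\tau\le2n$. Let $k_1=\lceil B\log n\rceil$,
where $B$ is a large constant. We consider labels $(k,x)$ with $k_1\le k\le n$
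and $0\le x<k$. All estimates below are uniform in $\tau$, $k$ and $x$.

Let $\omega_k$ be the real solution of $S'(\omega_k)=kt$, and let
$\eps_k=te^{\omega_k}$. Then $-20\le\omega_k=O(L)$, and~\eqref{eq:S} gives
\begin{equation}\label{eq:eps}
k\eps_k\asymp1+|\omega_k|=O(L),\qquad \eps_k=O(1/B).
\end{equation}
Let $\gamma_k$ be the segment from $\omega_k-\mathrm i\theta$ to
$\omega_k+\mathrm i\theta$, where $\theta$ is a small constant. Define
$$
g_\tau(k,x)=\frac1{2\pi\mathrm i}\int_{\gamma_k}\zeta_u(k,x)\,e^{\Phi(w)}\,dw .
$$
This is a real number, by symmetry. The integrand is $e^{f(w)}$, with
$$
f(w)=kw+\Phi(w)+\log D_{x-d+1}(z).
$$

\begin{lemma}\label{lem:g}
The constants $\theta$ and $B$ can be chosen so that the following hold as
$n\to\infty$.
\begin{enumerate}
\item[(a)] On $[\omega_k-\theta,\omega_k+\theta]$, the function $f$ has its
minimum at a critical point $w^*=\omega_k+O(\eps_k)$. We have $f''\asymp k$ on
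this interval, and
$$
g_\tau(k,x)\sim\frac{e^{f(w^*)}}{\sqrt{2\pi f''(w^*)}}\,.
$$
In particular $g_\tau(k,x)>0$.
\item[(b)] Uniformly for $w\in J$, we have $g_\tau(k,x)=O(e^{kw+\Phi(w)})$. In
particular $g_\tau(k,x)=O(1)$.
\item[(c)] If $k<n$ and $\tau$ is not an integer, then
$t\,Tg_\tau(k,x)=(1+O(t^2))\,g_\tau(k,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{eq:eps} and throughout this proof, the implied constants are
independent of $B$. For large $B$, the disc $|w-\omega_k|\le1$ lies in $\Pi$. On
it $z=O(\eps_k)$, and $D_m(z)=v^m(1+O(z))$ by~\eqref{eq:D}. Hence, for
$|w-\omega_k|\le1/2$, the first three derivatives of $f(w)-kw+\tau S(w)$ are
$O(k\eps_k)$. It follows that $f'(\omega_k)=O(k\eps_k)$, that
$f''(\omega_k)\asymp k$, and that $f'''=O(k)$. We can therefore fix $\theta$ and
$c_0>0$, independently of $B$, so that $\Re f''\ge c_0k$ for
$|w-\omega_k|\le2\theta$. For large $B$ this yields the point $w^*$.

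Put $G_k=\exp(k\omega_k+\Phi(\omega_k))$. If $a=\omega_k+O(\eps_k)$ is real, then
$f(a)=\log G_k+O(L)$ by~\eqref{eq:eps}. So, for real $b$ with
$|b|\le3\theta/2$,
\begin{equation}\label{eq:decay}
|e^{f(a+\mathrm ib)}|\le e^{f(a)-c_0kb^2/2}\le G_k\,e^{O(L)-c_0kb^2/2}.
\end{equation}
Call a quantity \emph{negligible} if it is bounded by $G_ke^{O(L)-c_1k}$, with
$c_1>0$ independent of $B$. As $k\ge B\log n$, we can choose $B$ so large that
each of the negligible quantities below is $O(t^3e^{f(w^*)})$.

By~\eqref{eq:decay}, translating $\gamma_k$ so that it passes through $w^*$
changes the integral by a negligible amount. Laplace's method then gives~(a),
uniformly because $\Re f''\ge c_0k$ and $f'''=O(k)$.

Let $w'$ be the point $w^*$ of the label $(k,0)$, for which $f=kw+\Phi$. By
convexity, $w'$ minimizes $kw+\Phi(w)$ on the whole of $J$. By~(a),
\begin{equation}\label{eq:dom}
g_\tau(k,x)=O\bigl(k^{-1/2}e^{kw'+\Phi(w')}D_{x-d+1}(z')\bigr),
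\qquad z'=t(1-e^{w'}).
\end{equation}
The last factor is bounded, since $z'\le t$ and $x\le20\tau$. This proves~(b),
the final claim being the case $w=0$.

Let us prove~(c). By~\eqref{eq:S} we have $\omega_{k+1}=\omega_k+O(1/k)$, and
thus $G_{k+1}=G_ke^{O(L)}$. So we may replace $\gamma_{k+1}$ by $\gamma_k$ in all
the terms $g_\tau(k+1,x')$, at a negligible cost. We then apply~\eqref{eq:mode}
and~\eqref{eq:D}. The contribution of $E_{k+1}$ is negligible, because
$E_{k+1}(z)/(1-u)=O(tr^k)$. Up to negligible terms, we find that
$2\pi\mathrm i\,(tTg_\tau-g_\tau)(k,x)$ equals
\begin{equation}\label{eq:two}
\int_{\gamma_k}\frac{c(z)\,\wh u^{\,k+1}e^{\Phi(w)}}{1-u}\,dw
-\int_{\gamma_k}\frac{u^ke^{\Phi(w)}}{1-u}\,dw .
\end{equation}
Note that $\gamma_k$ avoids the pole $w=0$, as $\tau\ne k$. By~\eqref{eq:chi}
and~\eqref{eq:Phi},
$$
\frac{c(z)\,\wh u^{\,k+1}e^{\Phi(w)}}{1-u}\,dw
=\frac{\wh u^{\,k}e^{\Phi(\wh w)}}{1-\wh u}\,d\wh w .
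$$
So the two terms of~\eqref{eq:two} are integrals of the same function, over the
image of $\gamma_k$ and over $\gamma_k$. The homotopy $w+\lambda\log v(z)$, for
$0\le\lambda\le1$, joins these two paths. It moves points by $O(\eps_k)$, and it
avoids $0$ because $|\log v(z)|<|w|$ on $\gamma_k$. By Cauchy's
theorem,~\eqref{eq:two} reduces to two integrals over the segments traced by the
endpoints. These are negligible, by~\eqref{eq:decay} with $x=0$.
\end{proof}

We now fix $\theta$ and $B$. The next lemma will let us remove the weight
$g_\tau$ by integrating over $\tau$.

\begin{lemma}\label{lem:end}
Uniformly for $n/10\le k\le n$ and $0\le x<k$,
$$
\int_{n/20}^{2n}\Bigl|\,g_\tau(k,x)-\frac{e^{-(\tau-k)^2/k}}{\sqrt{\pi k}}\Bigr|\,d\tau\longrightarrow0 .
$$
\end{lemma}

\begin{proof}
In this range $\omega_k=O(|\tau-k|/n)$ and $\eps_k=O(t)$. Hence
$f(w^*)=f(\omega_k)+O(t)$ and $f''(w^*)=-\tau S''(\omega_k)+O(1)$.
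By~\eqref{eq:D},~\eqref{eq:Phi0} and Lemma~\ref{lem:g}(a),
$$
g_\tau(k,x)\sim\frac{e^{\eta(\tau)+O(\omega_k)}}{\sqrt{-2\pi\tau S''(\omega_k)}},
\qquad\text{where }\eta(\tau)=k\omega_k-\tau S(\omega_k).
$$
Differentiating in $\tau$ gives $\eta'=-S(\omega_k)$ and
$\eta''=S'(\omega_k)^2/(\tau S''(\omega_k))$. Thus $\eta(k)=\eta'(k)=0$, and
$-\eta''\asymp1/n$ throughout. Since $S'(0)=1$ and $S''(0)=-1/2$, we have
$\eta''\sim-2/k$ when $\tau/k\to1$. Dominated convergence, in the variable
$(\tau-k)/\sqrt k$, finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of $d$-ascent sequences}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Recall that $\mu=6/\pi^2$. The numbers $\rho_j$, $b_j$ and $\alpha_d$ are defined
in~\eqref{eq:rho}, Proposition~\ref{prop:drops} and~\eqref{eq:alpha}.

\begin{theorem}\label{thm:main}
Let $d\ge1$. The limit
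$$
K=\lim_{j\to\infty}b_j\,(e\rho_j)^{1/\rho_j}\,\rho_j^{\,1+\frac d2\log\rho_j}
$$
exists and is positive. With $\kappa_d=\mu\,e^{\pi^2/12}K$, the number of
$d$-ascent sequences of length $n$ satisfies
$$
a_n\sim\kappa_d\;n!\,\mu^n\,
\frac{(\mu n)^{\frac d2\log(\mu n)+\alpha_d-\frac12}}{(\log n)^{3/2}}\,.
$$
Moreover, if $X_n$ is the rank of a uniformly random $d$-ascent sequence of
length $n$, then $(X_n-\mu n)/\sqrt n$ converges in law to a centred normal
variable of variance $\mu^2-\mu/2$.
\end{theorem}

The same estimate holds for the matrices and matchings of~\cite{ds}, and for the
difference $d$ permutations and posets of~\cite{zz}. The limit law is the one
obtained for $d=0$ by Hwang, Jin and Schlosser~\cite{hjs}.

\begin{example}
Let $d=1$. By~\cite{bcd}, the numbers $a_n$ also count the permutations avoiding
the bivincular pattern $(3412,\{1\},\{2\})$, and the inversion sequences avoiding
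$\underline{10}0$. Here
$$
\rho_0=\tfrac14,\quad \rho_{j+1}=\rho_j(1-\rho_j),\qquad
b_0=\frac1{\sqrt\pi},\quad b_{j+1}=\frac{b_j}{\rho_j\sqrt{(1-\rho_j)(1-2\rho_j)}}\,.
$$
Numerically $\alpha_1\approx2.768$. So $a_n$ is asymptotic to a constant multiple
of $n!\,\mu^n\,n^{\frac12\log n+\beta}(\log n)^{-3/2}$, where
$\beta=\alpha_1-\frac12+\log\mu\approx1.770$.
\end{example}

\subsection{A weighted count}

Let $Z(\tau)$ be the sum of $t^ng_\tau(k,x)$ over all $d$-ascent sequences of
length $n$ and rank at least $k_1$, where $(k,x)$ is the label of the sequence.

\begin{proposition}\label{prop:Z}
The limit $K$ exists and is positive. Uniformly for non-integer
$\tau\in[n/20,2n]$,
$$
Z(\tau)\sim K\,e^\Lambda\,\tau^{\alpha_d-1}L^{-3/2}.
$$
\end{proposition}

\begin{proof}
Fix an integer $j$, large in terms of $B$ and $\delta$. By Lemma~\ref{lem:crude},
there are $e^{O(n)}$ sequences of length $n$ with at most $j$ drops. They
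contribute $t^ne^{O(n)}$, which we may ignore since $\Lambda=O(n)$.

Every other sequence in the sum has a shortest prefix with rank at least $k_1$
and more than $j$ drops. Suppose that this prefix has length $p$ and label
$(k,x)$. We apply Lemma~\ref{lem:g}(c) $n-p$ times, using the positivity of
$g_\tau$. It shows that all the sequences with this prefix contribute together
$$
t^n\,T^{n-p}g_\tau(k,x)=\bigl(1+O(1/n)\bigr)\,t^pg_\tau(k,x).
$$
It remains to sum $t^pg_\tau(k,x)$ over the possible prefixes, which are of two
kinds.

\smallskip
{\sf Case 1:} The prefix ends with a $d$-ascent. It then has rank $k_1$, and
$i>j$ drops. Lemma~\ref{lem:g}(b) at the right end of $J$, together with
Lemma~\ref{lem:inner}, gives $t^{k_1}g_\tau(k_1,x)\le e^{\Lambda+O(L)}$, with a
constant independent of $j$. For large $n$ we have $k_1\le2BL\le\sqrt\tau$. If
$j$ is large enough, Lemma~\ref{lem:crude} thus gives
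$$
\sum_{i>j}N_i(k_1)\,t^i\le\sum_{i>j}\tau^{2B\log(e(d+1)(i+1))-i/2}
\le\sum_{i>j}t^{i/4}=O(t^{j/4}).
$$
So for large $j$ these prefixes contribute
$o(e^\Lambda\tau^{\alpha_d-1}L^{-3/2})$.

\smallskip
{\sf Case 2:} The prefix ends with a drop. It then consists of a sequence with
exactly $j$ drops and label $(k,x)$, where $k_1\le k\le n-j-1$, followed by an
entry $x'\le x-d$. If $N_j(k,x)$ is the number of such sequences, the
contribution is
\begin{equation}\label{eq:case2}
\sum_{k=k_1}^{n-j-1}t^{k+j+1}\sum_xN_j(k,x)\sum_{x'=0}^{x-d}g_\tau(k,x').
\end{equation}
From here on, constants may depend on $j$. Let $w^\circ=L+\log\rho_j$, which lies
in the interior of $J$, and set $M=-\Phi'(w^\circ)$ and
$\sigma^2=\Phi''(w^\circ)$. By Lemma~\ref{lem:inner} and Cauchy's estimates, we
have for large $j$
$$
M\sim-\rho_jA'(\rho_j)L\ge2BL,\qquad \sigma^2\asymp L,\qquad
\Phi'''=O(L)\ \text{ near }w^\circ .
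$$
Write $\Theta_k=e^{kw^\circ+\Phi(w^\circ)}$. Proposition~\ref{prop:drops} gives
\begin{equation}\label{eq:Theta}
t^kN_j(k)\,\Theta_k\sim b_j\,k^{-3/2}e^{\Phi(w^\circ)}.
\end{equation}

Lemma~\ref{lem:g}(b) at $w=w^\circ\pm L^{-1/2}$ shows that
$g_\tau(k,x')=O(\Theta_ke^{-|k-M|/\sqrt L})$ for all $k$. The terms
of~\eqref{eq:case2} with $|k-M|>L^{3/5}$ therefore add up to
$o(t^{j+1}e^{\Phi(w^\circ)}L^{-3/2})$.

Assume now that $|k-M|\le L^{3/5}$. The minimum of $kw+\Phi(w)$ is then reached
at $w'=w^\circ+O(L^{-2/5})$. By Taylor's formula and Lemma~\ref{lem:g}(a),
\begin{equation}\label{eq:gauss}
g_\tau(k,0)\sim\Theta_k\,\frac{e^{-(k-M)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\,.
\end{equation}
Also $z'=t(1-e^{w'})$ tends to $-\rho_j$. For fixed $x'$, the term
$\log D_{x'-d+1}(z)$ of $f$ has bounded derivatives, so it moves the saddle point
by $O(1/k)$. Hence $g_\tau(k,x')/g_\tau(k,0)$ tends to $D_{x'-d+1}(-\rho_j)$.
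By~\eqref{eq:dom} and~\eqref{eq:D}, this ratio is $O(v(z')^{x'})$ uniformly in
$x'$, and $v(-\rho_j)<1$. Consequently, uniformly for $x\ge k/2$,
\begin{equation}\label{eq:sumx}
\sum_{x'=0}^{x-d}\frac{g_\tau(k,x')}{g_\tau(k,0)}\longrightarrow
\sum_{x'\ge0}D_{x'-d+1}(-\rho_j)=\frac1{\rho_j},
\end{equation}
where the last sum telescopes as in Lemma~\ref{lem:eq}. For $x<k/2$, the
left-hand side is still bounded. A sequence with $x<k/2$ can be extended by a
$d$-ascent in at least $k/2$ ways, so there are at most
$2N_j(k+1)/k=o(N_j(k))$ of them.

Combining~\eqref{eq:Theta},~\eqref{eq:gauss} and~\eqref{eq:sumx}, we see
that~\eqref{eq:case2} is asymptotic to
$t^{j+1}b_j\rho_j^{-1}M^{-3/2}e^{\Phi(w^\circ)}$. By Lemma~\ref{lem:inner},
$e^{\Phi(w^\circ)}\sim e^{\Lambda+h(\rho_j)}\tau^{j+\alpha_d}$. This proves the
estimate of the proposition, with $K$ replaced by the positive number
$$
K_j=b_j\,\rho_j^{-1}\bigl(-\rho_jA'(\rho_j)\bigr)^{-3/2}e^{h(\rho_j)}.
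$$
Since $Z(\tau)$ does not depend on $j$, the sequence $K_j$ is eventually
constant. Letting $j\to\infty$, and using $-yA'(y)\sim1/y$ and $h=h_0+o(1)$, we
identify its value with $K$.
\end{proof}

\subsection{Removing the weight}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_n^*$ be the expression claimed for $a_n$. By Proposition~\ref{prop:Z},
$$
Z(\tau)\sim Ke^{\pi^2/12}\,e^{-\tau/\mu}\,W(\tau),\qquad
W(\tau)=\tau^{\frac d2\log\tau+\alpha_d-\frac12}(\log\tau)^{-3/2}.
$$
Let $\tau_n$ be a random variable with the gamma density
$\tau^ne^{-\tau/\mu}/(n!\,\mu^{n+1})$. Then $(\tau_n-\mu n)/\sqrt n$ tends to a
centred normal variable of variance $\mu^2$. On $[n/20,2n]$, the density is
$O(n^{-1/2}e^{-c_2(\tau-\mu n)^2/n})$ for some $c_2>0$, while
$W(\tau)/W(\mu n)=\exp O(|\tau-\mu n|\,n^{-1}\log n)$. Therefore, uniformly over
all measurable functions $p$ with $|p|\le1$,
\begin{equation}\label{eq:int}
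\int_{n/20}^{2n}\tau^nZ(\tau)\,p(\tau)\,d\tau=a_n^*\bigl(\EE\,p(\tau_n)+o(1)\bigr).
\end{equation}

On the other hand, this integral is the sum of
$\int g_\tau(k,x)p(\tau)\,d\tau$ over the sequences of length $n$ and rank at
least $k_1$. At most $(n/10)^n$ sequences have rank below $n/10$, and each
contributes $O(n)$ by Lemma~\ref{lem:g}(b). As $1/10<\mu/e$, both their number
and their contribution are $o(a_n^*)$. To the other sequences we apply
Lemma~\ref{lem:end}. If $\mathcal N$ is a standard normal variable independent of
$X_n$, the left-hand side of~\eqref{eq:int} is thus
$$
a_n\Bigl(\EE\,p\bigl(X_n+\sqrt{X_n/2}\;\mathcal N\bigr)+o(1)\Bigr)+o(a_n^*).
$$
Taking $p=1$ gives $a_n\sim a_n^*$.

For general $p$, we conclude that the total variation distance between
$X_n+\sqrt{X_n/2}\,\mathcal N$ and $\tau_n$ tends to $0$. Since $X_n\le n$, this
implies that $X_n/n\to\mu$ in probability. Hence
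$(X_n-\mu n)/\sqrt n+\sqrt{\mu/2}\,\mathcal N$ tends to a centred normal variable
of variance $\mu^2$. Dividing the characteristic functions gives the limit law of
$X_n$.
\end{proof}

\noindent{\bf Remark.} The constants can be checked against the case $d=0$, which
our proof leaves aside. There $\rho_j=1/(j+1)$ and $\alpha_0=1$. The singularity
of $H_j$ is a pole, and $N_j(k)\sim j!\,\rho_j^{-k}$. The factor $M^{-3/2}$
disappears, and $K$ becomes
$\lim_jj!\,\rho_j^{-1}e^{h_0(\rho_j)}=\sqrt{2\pi}$. The resulting expression
$\sqrt{2\pi}\,\mu\,e^{\pi^2/12}\,n!\,\mu^n\sqrt{\mu n}$ is exactly Zagier's
estimate~\eqref{eq:zagier}.

\medskip
The series~\eqref{eq:bcdk} is not D-finite~\cite{bcdk}. This also extends to all
$d$.

\begin{corollary}
For $d\ge1$, the series $P_d(t)$ is not D-finite.
\end{corollary}

\begin{proof}
Otherwise $\widetilde P(x)=\sum_na_nx^n/(n!\,\mu^n)$ would be D-finite over
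$\mathbb C$. By Theorem~\ref{thm:main}, its $n$th coefficient is
$\exp((\frac d2+o(1))\log^2n)$. So for each fixed $i$,
\begin{equation}\label{eq:growth}
\log\widetilde P^{(i)}(1-\eta)\sim\tfrac d2\log^2\eta\qquad\text{as }\eta\downarrow0 .
\end{equation}
We use the Hukuhara--Turrittin theorem~\cite[Theorem~19.1]{wasow}. It implies
that a linear differential system with rational coefficients has, for small
$\eta>0$, a fundamental matrix $X(\eta)e^{Q(\eta)}$ of the following form. The
matrix $Q$ is diagonal and polynomial in $\eta^{-1/p}$ for some integer $p\ge1$,
and both $X$ and $X^{-1}$ are bounded by a power of $1/\eta$. The norm of a
solution is then either bounded by a power of $1/\eta$, or at least
$\exp(c_3\eta^{-1/p})$ for some $c_3>0$. By~\eqref{eq:growth}, a vector of
derivatives of $\widetilde P$ satisfies neither.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
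\section{Final questions and remarks}\label{sec:open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
For $d\ge2$ the operator $U$ is no longer a substitution, and we have no product
form for the terms in Theorem~\ref{thm:gf}. Is there one that uses all $d$ roots
of the kernel?
\end{question}

\begin{question}
We have not estimated the error in Theorem~\ref{thm:main}. We expect it to
decrease slowly, because Proposition~\ref{prop:drops} is applied at ranks of
order $\log n$. Does $a_n/a_n^*$ have an asymptotic expansion in powers of
$1/\log n$?
\end{question}

\begin{question}
For fixed $d$, the quantity $(a_n/n!)^{1/n}$ tends to $6/\pi^2$. For $d\ge n$
there are no drops, and $a_n=n!$. What is the limit when $d/n$ tends to a
constant between $0$ and $1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ae} J. S. Auli and S. Elizalde, Wilf equivalences between vincular
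patterns in inversion sequences, arXiv:2003.11533.

\bibitem{bcd} B. B\'enyi, A. Claesson and M. Dukes, Weak ascent sequences and
related combinatorial structures, arXiv:2111.03159.

\bibitem{bcdk} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev,
$(2+2)$-free posets, ascent sequences and pattern avoiding permutations,
\emph{J. Combin. Theory Ser. A} {\bf 117} (2010) 884--909.

\bibitem{ccs1} G. Cerbai, A. Claesson and B. E. Sagan, Modified difference ascent
sequences and Fishburn structures, arXiv:2406.12610.

\bibitem{ccs2} G. Cerbai, A. Claesson and B. E. Sagan, Self-modified difference
ascent sequences, arXiv:2408.06959.

\bibitem{ds} M. Dukes and B. E. Sagan, Difference ascent sequences,
arXiv:2311.15370.

\bibitem{fs} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics},
Cambridge University Press, Cambridge, 2009.

\bibitem{fu} S. Fu, E. Y. Jin, Z. Lin, S. H. F. Yan and R. D. P. Zhou, A new
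decomposition of ascent sequences and Euler--Stirling statistics,
\emph{J. Combin. Theory Ser. A} {\bf 170} (2020) 105141.

\bibitem{ghjm} O. Gascuel, M. D. Hendy, A. Jean-Marie and R. McLachlan, The
combinatorics of tandem duplication trees, \emph{Syst. Biol.} {\bf 52} (2003)
110--118.

\bibitem{hj} H.-K. Hwang and E. Y. Jin, Asymptotics and statistics on Fishburn
matrices and their generalizations, arXiv:1911.06690.

\bibitem{hjs} H.-K. Hwang, E. Y. Jin and M. J. Schlosser, Asymptotics and
statistics on Fishburn matrices: dimension distribution and a conjecture of
Stoimenow, arXiv:2012.13570.

\bibitem{jelinek} V. Jel\'{\i}nek, Counting general and self-dual interval
orders, \emph{J. Combin. Theory Ser. A} {\bf 119} (2012) 599--614.

\bibitem{milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, third
edition, Princeton University Press, Princeton, 2006.

\bibitem{wasow} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential
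Equations}, Interscience, New York, 1965.

\bibitem{zagier} D. Zagier, Vassiliev invariants and a strange identity related
to the Dedekind eta-function, \emph{Topology} {\bf 40} (2001) 945--960.

\bibitem{zz} Y. Zang and R. D. P. Zhou, Difference ascent sequences and related
combinatorial structures, arXiv:2405.03275.

\end{thebibliography}
\end{document}
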